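\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[round]{natbib}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\newcommand{\E}{\mathrm{E}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\given}{\,|\,}
\newcommand{\mX}{\boldsymbol{X}}
\newcommand{\mY}{\boldsymbol{Y}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{\LARGE A short proof that the bootstrap fails for\\ Chatterjee's rank correlation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-2em}

\begin{abstract}
Lin and Han proved that, for independent continuous variables, the standard bootstrap recovers neither the asymptotic variance nor the limiting distribution of Chatterjee's rank correlation. We give a short and elementary proof of their theorem. Up to a negligible error, the bootstrapped coefficient is an affine function of the inner product of two vectors: the multiplicities of the resampled points, and the run counts of a random permutation. These vectors are independent given the number of distinct points, so the mean and variance of the inner product follow from classical formulas. The failure of the bootstrap then comes down to the inequality $e^2<8$.
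\end{abstract}

\section{Introduction}\label{sec:intro}

Rank correlations have been used to quantify association since \citet{spearman1904} and \citet{kendall1938}. The classical ones respond to monotone relations, whereas the coefficient of \citet{chatterjee2021} responds to any functional relation. To define it, let $(X_1,Y_1),\ldots,(X_n,Y_n)$ be independent copies of a pair $(X,Y)$ of real random variables with joint distribution function $F_{X,Y}$ and marginals $F_X,F_Y$. Put
\[
R_i:=\sum_{j=1}^n\ind(Y_j\le Y_i)\quad\text{and}\quad L_i:=\sum_{j=1}^n\ind(Y_j\ge Y_i),
\]
and order the indices so that $X_{[1]}\le\cdots\le X_{[n]}$. Chatterjee's rank correlation is
\begin{equation}\label{eq:xin}
\xi_n:=1-\frac{n\sum_{i=1}^{n-1}\lvert R_{[i+1]}-R_{[i]}\rvert}{2\sum_{i=1}^nL_i(n-L_i)}.
\end{equation}
For nonconstant $Y$ it consistently estimates the dependence measure of \citet{dette2013}, which equals zero exactly under independence and one exactly when $Y$ is a measurable function of $X$.

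The limit theory of $\xi_n$ is by now well developed; see \citet{chatterjee2021} for the independent case, and \citet{lin2022}, \citet{kroll2024} and \citet{chhaibi2026} for dependent pairs. Inference can be based on the variance estimator of \citet{lin2022} or on the $m$-out-of-$n$ bootstrap of \citet{dette2025}. It cannot be based on the standard bootstrap of \citet{efron1979}: \citet{lin2024} proved that this procedure is inconsistent even when $X$ and $Y$ are independent and continuous. Theirs is the only earlier proof we know of. It conditions on the data, expands the bootstrap variance as a fourfold sum over the positions and lengths of the gaps left by unsampled points, and averages this sum through a table of joint moments and a series of asymptotic expansions.

This paper proves the same theorem, under the same assumptions, with much less computation. Instead of conditioning on the data, we condition on the number of distinct points in the bootstrap sample. The unsampled points then play no role, and the multiplicities of the sampled points are independent of the permutation relating their two orderings. The combinatorial work is reduced to one covariance of run counts, which takes a few lines.

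\section{Main results}

\subsection{Setup}

Throughout, $n\ge2$ and $F_{X,Y}=F_XF_Y$ is fixed and continuous. We discard the null event that the sample $(\mX,\mY):=\{(X_i,Y_i)\}_{i=1}^n$ has ties in either coordinate.

Draw $n$ pairs from $(\mX,\mY)$ uniformly with replacement, and let $\tilde\xi_b$ be the statistic \eqref{eq:xin} computed from these draws. Draws with the same $X$-value are copies of one pair, so the rule for breaking ties does not matter. If all $n$ draws coincide, then \eqref{eq:xin} involves $0/0$, and we give $\tilde\xi_b$ any fixed value in $[-1,1]$.

The bootstrap distribution may be centered at $\xi_n$ or at its own mean. This leads to the two variance estimators
\begin{equation}\label{eq:variances}
n\E[(\tilde\xi_b-\xi_n)^2\given\mX,\mY]\quad\text{and}\quad n\Var[\tilde\xi_b\given\mX,\mY],
\end{equation}
which are the conditional second moments of
\begin{equation}\label{eq:roots}
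\sqrt n(\tilde\xi_b-\xi_n)\quad\text{and}\quad\sqrt n\big(\tilde\xi_b-\E[\tilde\xi_b\given\mX,\mY]\big).
\end{equation}

\subsection{Theory}

A consistent bootstrap would have to reproduce the following limit, which goes back to \citet{chao1993} in the language of random permutations.

\begin{proposition}[\citealp{chatterjee2021}, Theorem 2.1]\label{prop:clt}
If $X$ and $Y$ are independent and $F_Y$ is continuous, then $\sqrt n\,\xi_n$ converges in distribution to $N(0,2/5)$.
\end{proposition}

The theorem of \citet{lin2024} says that neither centering does so.

\begin{theorem}[Bootstrap inconsistency]\label{thm:main}
Let $F_{X,Y}=F_XF_Y$ be fixed and continuous.
\begin{enumerate}[label=(\roman*)]
\item Neither estimator in \eqref{eq:variances} converges to $2/5$ in probability.
\item There are measurable sets $\cE_n\subset\mathbb R^{2n}$ with $\liminf_{n\to\infty}\P((\mX,\mY)\in\cE_n)>0$ such that, conditional on $(\mX,\mY)\in\cE_n$, neither variable in \eqref{eq:roots} converges in distribution to $N(0,2/5)$.
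\end{enumerate}
\end{theorem}

In (ii), one may condition on the event $\{(\mX,\mY)\in\cE_n\}$ itself or on an arbitrary sequence of samples taken from the sets $\cE_n$. The proof covers both readings. We deduce all four assertions from a single limit, in which the expectation is over both the data and the resampling.

\begin{theorem}\label{thm:mse}
Under the assumptions of Theorem~\ref{thm:main},
\[
\lim_{n\to\infty}n\E[(\tilde\xi_b-e^{-1})^2]=\frac{3-8e^{-2}}{5}=0.3834\ldots<\frac25.
\]
\end{theorem}

Thus $\tilde\xi_b$ concentrates at $1/e$ rather than near $\xi_n$, which rules out the first centering. It also fluctuates too little, which rules out the second.

Both constants are due to \citet{lin2024}. They obtain $1/e$ as the limiting mean and $(3-8e^{-2})/5$ as an asymptotic upper bound for the expected bootstrap variance, in effect by bounding it by the unconditional variance. We keep that strategy, and we pass from a variance bound to distributional inconsistency as they do, following \citet{abadie2008}. Like their theorem, ours is limited to independence and does not identify the limit of $n\Var[\tilde\xi_b\given\mX,\mY]$.

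What is new here is the proof of Theorem~\ref{thm:mse}, through the representation \eqref{eq:S} below. Its ingredients are classical. Conditioning on the distinct units of a sample drawn with replacement goes back to \citet{basu1958}, the variance of a linear permutation statistic appears in \citet{wald1944}, and the occupancy moments in \citet{weiss1958}. The run counts we use were studied by \citet{mood1940} and, as a process, by \citet{janson2009}, who gives their exact means and variances and their limiting covariance. We derive all the formulas we need. The only result taken from the literature is Proposition~\ref{prop:clt}, and it is used only to know that $\xi_n\to0$ in probability.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

All constants implied by $O(\cdot)$ are absolute. Let $W_i$ count how often $(X_i,Y_i)$ is drawn, so that $(W_1,\ldots,W_n)$ is multinomial and independent of the data. Write
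\[
D:=\sum_{i=1}^n\ind(W_i>0),\qquad Q:=\sum_{i=1}^nW_i^2,\qquad p:=1-e^{-1}.
\]
Label the $D$ distinct pairs in the bootstrap sample $1,\ldots,D$, from the largest $Y$-value to the smallest. Let $w_k$ be the multiplicity of pair $k$, and let $\sigma=(\sigma_1,\ldots,\sigma_D)$ list the labels in increasing order of $X$. Note that $\sum_kw_k=n$ and $\sum_kw_k^2=Q\ge n$.

The proof rests on the following observation:
\begin{equation}\label{eq:key}
\text{given $D$, $\sigma$ is uniform, $w=(w_1,\ldots,w_D)$ is exchangeable, and the two are independent.}
\end{equation}
Indeed, conditioning on $\mY$ and $(W_1,\ldots,W_n)$ fixes $D$, the labels and $w$. It leaves the $X$-values of the labeled pairs independent with the continuous law $F_X$, so $\sigma$ is conditionally uniform. Also, for positive integers $m_1,\ldots,m_d$ with sum $n$, the probability that $D=d$ and $w=(m_1,\ldots,m_d)$ is $\binom nd n!/(n^nm_1!\cdots m_d!)$, which is symmetric in the $m_k$.

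Let $B_k$ be the number of runs, that is, maximal blocks, of ones in the binary string
\begin{equation}\label{eq:string}
\ind(\sigma_1\le k),\ \ldots,\ \ind(\sigma_D\le k),
\end{equation}
and define
\begin{equation}\label{eq:S}
S:=\sum_{k=1}^Dw_kB_k,\qquad\hat\xi_b:=1-\frac{6S}{n^2}.
\end{equation}
We use three lemmas, proved in Section~\ref{sec:aux}. The first is deterministic and lets us replace $\tilde\xi_b$ by $\hat\xi_b$.

\begin{lemma}\label{lem:approx}
For every bootstrap sample, $\lvert\tilde\xi_b-\hat\xi_b\rvert\le12Q/n^2$.
\end{lemma}

The other two describe the permutation and the multiplicities separately.

\begin{lemma}\label{lem:runs}
Let $\sigma$ be a uniform permutation of $\{1,\ldots,d\}$ with $d\ge2$, and let $\bar B:=d^{-1}\sum_{k=1}^dB_k$. Then
\[
\E[\bar B]=\frac{d+3+2/d}{6},\qquad
\Var[\bar B]=\frac{d}{90}+O(1),\qquad
\E\Big[\sum_{k=1}^d(B_k-\bar B)^2\Big]=\frac{d^3}{180}+O(d^2).
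\]
\end{lemma}

\begin{lemma}\label{lem:occ}
We have $n^{-1}\E[(D-pn)^2]\to e^{-1}-2e^{-2}$, $\E[Q]=2n-1$ and $\E[Q^2]\le15n^2$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:mse}]
Lemmas~\ref{lem:approx} and~\ref{lem:occ} give $n\E[(\tilde\xi_b-\hat\xi_b)^2]=O(1/n)$. By the triangle inequality in $L^2$, it is enough to prove the limit for $\hat\xi_b$.

Let a subscript $d$ denote conditioning on $D=d$, and suppose that $d\ge2$. The $w_k$ are exchangeable with sum $n$. They therefore have mean $n/d$, variance $v:=\E_d[Q]/d-n^2/d^2$, and pairwise covariance $-v/(d-1)$. Since they are independent of $\sigma$ by \eqref{eq:key},
\[
\E_d[S\given\sigma]=n\bar B,\qquad
\Var_d[S\given\sigma]=\frac{\E_d[Q]-n^2/d}{d-1}\sum_{k=1}^d(B_k-\bar B)^2.
\]
Lemma~\ref{lem:runs} and the law of total variance now yield $\E_d[S]=n(d+3+2/d)/6$ and
\[
\Var_d[S]=\frac{n^2d}{90}+\Big(\E_d[Q]-\frac{n^2}{d}\Big)\frac{d^2}{180}+O(n\E_d[Q])
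=\frac{n^2d+d^2\E_d[Q]}{180}+O(n\E_d[Q]),
\]
where we used $d\le n\le Q$ to combine the errors. Both formulas also hold for $d=1$, when $S=n$ and $Q=n^2$.

We have $\hat\xi_b-e^{-1}=p-6S/n^2$. Split its conditional second moment given $D$ into squared mean and variance, and average over $D$. This gives
\begin{equation}\label{eq:split}
n\E[(\hat\xi_b-e^{-1})^2]
=\frac1n\E\Big[\Big(D-pn+3+\frac2D\Big)^2\Big]
+\frac15\E\Big[\frac Dn+\frac{D^2}{n^2}\cdot\frac Qn\Big]+O\Big(\frac1n\Big).
\end{equation}
By Lemma~\ref{lem:occ}, the first term tends to $e^{-1}-2e^{-2}$. The same lemma shows that $D/n\to p$ in $L^2$, and hence $D^2/n^2\to p^2$ in $L^2$ because $D\le n$. It also shows that $Q/n$ is bounded in $L^2$ and has mean tending to $2$. By the Cauchy--Schwarz inequality, the second term therefore tends to $(p+2p^2)/5$. The limit of \eqref{eq:split} is
\[
e^{-1}-2e^{-2}+\frac{p+2p^2}{5}=\frac{3-8e^{-2}}{5},
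\]
which is less than $2/5$ because $e^2<8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $M_n:=n\E[(\tilde\xi_b-e^{-1})^2\given\mX,\mY]$, and let $\cE_n$ be the set of samples without ties for which $M_n\le0.39$ and $\xi_n\le1/4$. It is measurable, as membership depends only on the ranks. Theorem~\ref{thm:mse}, Markov's inequality and Proposition~\ref{prop:clt} give
\[
\liminf_{n\to\infty}\P((\mX,\mY)\in\cE_n)\ge1-\frac{0.384}{0.39}>0.
\]
For every sample in $\cE_n$ we have $e^{-1}-\xi_n>1/10$, so that
\begin{align}
\P(\tilde\xi_b-\xi_n\le1/20\given\mX,\mY)&\le\P(\lvert\tilde\xi_b-e^{-1}\rvert\ge1/20\given\mX,\mY)\le400M_n/n\le156/n,\label{eq:far}\\
n\Var[\tilde\xi_b\given\mX,\mY]&\le M_n\le0.39.\label{eq:small}
\end{align}

\textbf{Part (i).} On $\cE_n$, the first estimator in \eqref{eq:variances} is at least $(n-156)/400$ by \eqref{eq:far}, and the second is at most $0.39$ by \eqref{eq:small}. Neither can converge to $2/5$ in probability.

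\textbf{Part (ii).} The bounds \eqref{eq:far} and \eqref{eq:small} hold at each sample in $\cE_n$, and hence also on average over $\cE_n$. Under either form of conditioning, \eqref{eq:far} shows that the first variable in \eqref{eq:roots} tends to $+\infty$ in probability. By \eqref{eq:small}, the second has second moment at most $0.39$. Fatou's lemma for weak convergence passes this bound to any limit law, so $N(0,2/5)$ is not a limit.
\end{proof}

\section{Auxiliary proofs}\label{sec:aux}

\subsection{Proof of Lemma~\ref{lem:approx}}

\begin{proof}
If $D=1$, then $S=n$ and $Q=n^2$, and the bound is immediate. Let $D\ge2$. In the bootstrap sample, pair $j$ has rank $\sum_kw_k\ind(j\le k)$ and reversed rank $\lambda_j:=w_1+\cdots+w_j$. Consecutive copies of one pair add nothing to the numerator in \eqref{eq:xin}. Hence $1-\tilde\xi_b=nT/(2V)$, where
\[
T:=\sum_{k=1}^Dw_kN_k,\qquad V:=\sum_{k=1}^Dw_k\lambda_k(n-\lambda_k),\qquad
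N_k:=\sum_{i=1}^{D-1}\big\lvert\ind(\sigma_{i+1}\le k)-\ind(\sigma_i\le k)\big\rvert.
\]
Here $N_k$ is the number of switches in the string \eqref{eq:string}. We make three remarks.
\begin{enumerate}[label=(\alph*)]
\item Each run of ones has a switch at both ends, except at the ends of the string. Thus $0\le2B_k-N_k\le2$, and so $0\le2S-T\le2n$.
\item Each switch involves a one and a zero, and each entry lies in at most two switches. Thus
\[
N_k\le2\min(k,D-k)\le2\min(\lambda_k,n-\lambda_k)\le4\lambda_k(n-\lambda_k)/n.
\]
It follows that $T\le4V/n$, and so $0\le1-\tilde\xi_b\le2$.
\item $V/n^3$ is a right-endpoint Riemann sum for $\int_0^1t(1-t)\,\mathrm dt=1/6$ with steps $w_k/n$. The integrand is $1$-Lipschitz, so $\lvert V/n^3-1/6\rvert\le Q/(2n^2)$.
\end{enumerate}
Since $3T/n^2=(1-\tilde\xi_b)\cdot6V/n^3$, these give
\[
\lvert\tilde\xi_b-\hat\xi_b\rvert
=\Big\lvert\frac{3(2S-T)}{n^2}+(1-\tilde\xi_b)\Big(\frac{6V}{n^3}-1\Big)\Big\rvert
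\le\frac6n+\frac{6Q}{n^2}\le\frac{12Q}{n^2}.\qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:runs}}

\begin{proof}
Write $B_k=k-A_k$, where $A_k:=\sum_{i=1}^{d-1}\ind(\sigma_i\le k,\,\sigma_{i+1}\le k)$ counts adjacent ones. Then $\E[A_k]=k(k-1)/d$. For $k\le\ell$, expand $A_kA_\ell$ as a sum over ordered pairs $(i,j)$. There are $d-1$ pairs with $i=j$, $2(d-2)$ with $\lvert i-j\rvert=1$, and $(d-2)(d-3)$ others. These three classes give the three terms in
\[
\E[A_kA_\ell]=\frac{k(k-1)}{d(d-1)}\Big\{(d-1)+2(\ell-2)+(\ell-2)(\ell-3)\Big\}.
\]
(If a class is empty because $d\le3$, its term vanishes.) Therefore
\[
\E[B_k]=\frac{k(d-k+1)}{d},\qquad
\Cov(B_k,B_\ell)=\frac{k(k-1)(d-\ell)(d-\ell+1)}{d^2(d-1)}\quad(k\le\ell).
\]
Summing the means gives $\E[\bar B]=(d+1)(d+2)/(6d)$, the first claim. With $s=k/d$ and $t=\ell/d$, we have $\Cov(B_k,B_\ell)=ds^2(1-t)^2+O(1)$ and $\E[B_k^2]=d^2s^2(1-s)^2+O(d)$. Comparing sums with integrals,
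\begin{align*}
\Var[\bar B]&=2d\int_0^1\!\!\int_0^ts^2(1-t)^2\,\mathrm ds\,\mathrm dt+O(1)=\frac d{90}+O(1),\\
\sum_{k=1}^d\E[B_k^2]-d\,\E[\bar B^2]&=d^3\int_0^1s^2(1-s)^2\,\mathrm ds-\frac{d^3}{36}+O(d^2)=\frac{d^3}{180}+O(d^2).
\end{align*}
These are the other two claims.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:occ}}

\begin{proof}
Let $a:=\P(W_1=0)=(1-1/n)^n$ and $c:=\P(W_1=W_2=0)=(1-2/n)^n$. Since $n-D=\sum_i\ind(W_i=0)$,
\[
\E[D]=n(1-a)=pn+O(1),\qquad n^{-1}\Var[D]=a-c-n(a^2-c).
\]
The mean value theorem for $x\mapsto x^n$ gives $n(a^2-c)=\theta^{n-1}$ for some $\theta$ between $1-2/n$ and $(1-1/n)^2$. This tends to $e^{-2}$, while $a\to e^{-1}$ and $c\to e^{-2}$, which proves the first claim.

Each $W_i$ is binomial with parameters $n$ and $1/n$. Hence $\E[W_i^2]=2-1/n$ and $\E[Q]=2n-1$. The factorial moments of $W_i$ are at most one, so $\E[W_i^4]\le1+7+6+1=15$. Finally, $Q^2\le n\sum_iW_i^4$ gives $\E[Q^2]\le15n^2$.
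\end{proof}

\end{document}
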